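\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[a4paper, hmargin=2cm, vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\title{Free group factors generated by the columns of free quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ev}{{\rm ev}}

\begin{document}

\begin{abstract}
We prove that there is an absolute constant $r_0$ such that any $k$ columns of the generating matrix of the free unitary quantum group $U_N^+$ generate a free group factor when $1\leqslant k\leqslant N-r_0$. For $O_N^+$ the same holds after a free product with $\Ll(\Z)$. It follows that $L^\infty(U_N^+)$ is an amalgamated free product of two free group factors for large $N$. The proof combines a lifting procedure for trace-preserving flows with an estimate on Jones-Wenzl projections.
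\end{abstract}

\maketitle

\section{Introduction}

Much of the work on the von Neumann algebras of the free quantum groups $O_N^+$ and $U_N^+$ of S.~Wang \cite{wang} has been guided by a comparison with free group factors. For $N\geqslant 3$, it is known for example that
\begin{itemize}
\item $L^\infty(O_N^+)$ is a full factor \cite{vv}, has the Haagerup property \cite{brannan12} and is strongly solid \cite{isono},
\item its radial subalgebra is maximal abelian and mixing \cite{fv}, and is maximal amenable for large $N$ \cite{vw},
\item any fixed number of generators converge after rescaling to a free semicircular family as $N\to\infty$ \cite{bc}, and the convergence is strong \cite{brannan14}.
\end{itemize}

The question behind these results is whether the comparison comes from actual isomorphisms. T.~Banica proved that $L^\infty(U_2^+)\cong\Ll(\F_2)$ \cite{banica97}, and K.~De Commer treated the non-Kac analogues of size two \cite{decommer}. In the other direction, M.~Brannan and R.~Vergnioux showed that $L^\infty(O_N^+)$ is never a free group factor \cite{bv}. Their obstruction does not apply to $L^\infty(U_N^+)$ or to $L^\infty(O_N^+)*\Ll(\Z)$. Since the free group factors have recently been shown to be all isomorphic \cite{openai} (see also \cite{shl}), one asks whether these two algebras are isomorphic to $\Ll(\F_2)$.

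\bigskip

We obtain this isomorphism after the removal of a bounded number of columns from the generating matrix. Let $A_k\subset L^\infty(U_N^+)$ and $Q_k\subset L^\infty(O_N^+)$ be generated by the first $k$ columns. These are the algebras of the free spheres and free Stiefel manifolds of \cite{bg}, \cite{bss}. Theorem~\ref{thm:main} provides a constant $r_0$, independent of $N$, such that
\begin{equation*}
A_k\;\cong\;Q_k*\Ll(\Z)\;\cong\;\Ll(\F_2)\qquad\text{whenever }1\leqslant k\leqslant N-r_0 .
\end{equation*}
As far as we know, this is new even for one column. We deduce that $L^\infty(U_N^+)\cong\Ll(\F_2)*_B\Ll(\F_2)$ for an explicit subalgebra $B$ when $N\geqslant 2r_0$. We do not settle the case $k=N$.

The usual way to recognize a free group factor is the free transport of A.~Guionnet and D.~Shlyakhtenko \cite{gs14}, which applies to laws close to the semicircular one. Our situation is far from this: the $Nk$ generators of $Q_k$ satisfy $k^2$ relations, and $k/N$ may tend to $1$. We use instead a decomposition $Q_{k+1}=C_k*_PQ_1$, where $P$ is generated by the range projection of the last column. We write that column as a function of a circular system, rotate this system into a free copy of itself, and make the other $k$ columns follow the motion. The result is an automorphism which, after stabilization, turns the amalgamated free product into an ordinary one. The idea is close to the randomized homotopy method of C.~Beltr\'an and L.M.~Pardo for polynomial systems \cite{bp}. Two facts make it work here. The quantum symmetry forces the lifted motion to preserve the trace, and the linearized relations can be solved with bounded inverse as long as $r_0$ columns remain unused.

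\bigskip

Section~\ref{sec:prelim} contains the decomposition of $Q_{k+1}$ and introduces a Banach algebra of smooth elements. In Section~\ref{sec:flows} we explain how to integrate vector fields in this algebra into automorphisms. Section~\ref{sec:estimate} is devoted to the estimate on the linearized relations. The isomorphisms are constructed in Section~\ref{sec:columns}, which closes with some comments on the remaining columns.

\section{Preliminaries}\label{sec:prelim}

Von Neumann algebras have separable predual and come with a faithful normal tracial state $\tau$. Free products, isomorphisms and conditional expectations refer to these traces. Polynomials are noncommutative $*$-polynomials, and a \emph{law} is a $*$-distribution. For a matrix $W$ with entries in $L^2$, we write $\overline W=(W_{ij}^*)_{ij}$ and $\|W\|_2^2=\sum\|W_{ij}\|_2^2$. Adjoints of real-linear maps are taken for the real part of the scalar product. We set $E^\perp=1-E$ for a projection $E$.

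A \emph{column} is an $N\times1$ matrix. It is \emph{semicircular} (resp.\ \emph{circular}) if its entries are free semicircular (resp.\ circular) elements of variance $1/N$. A column $y$ is \emph{balanced} if $\sum y_i^*y_i=\sum y_iy_i^*=1$. The constants in $O(\cdot)$ are absolute, those in $O_N(\cdot)$ may depend on $N$, and ``large'' means larger than an absolute constant.

\subsection{Free quantum groups}

Let $N\geqslant3$, let $Q=L^\infty(O_N^+)$ and let $u=(u_{ij})$ be the generating matrix, a unitary with self-adjoint entries. By \cite{banica96}, the fixed vectors of $u^{\otimes n}$ are spanned by the non-crossing pairings. The irreducible representations act on the ranges $H_n\subset(\C^N)^{\otimes n}$ of the Jones-Wenzl projections $P_n$, and $\C^N\otimes H_n\cong H_{n+1}\oplus H_{n-1}$. If $d_n=\dim H_n$ and $q+q^{-1}=N$ with $q<1$, then
\begin{equation*}
1/N\leqslant d_{n-1}/d_n\leqslant q\leqslant 2/N .
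\end{equation*}
The law of $u_{ij}$ has no atom \cite{bcz}. The generating matrix of $L^\infty(U_N^+)$ has the law of $\zeta u$, where $\zeta$ is a Haar unitary free from $Q$ \cite{banica97}.

We grade $Q$ by $\Z_2$, the $u_{ij}$ being odd. Let $F$ be $\Ll(\F_\infty)$, graded so that infinitely many generators are even and infinitely many are odd. These generators can be replaced by semicircular elements of the same parity. For graded algebras we write
\begin{equation*}
D\sim D'\quad\text{if there is a graded isomorphism}\quad D*F\cong D'*F .
\end{equation*}
This relation is compatible with free products, since $F*F\cong F$.

\subsection{Covariant families}

Let $\alpha$ be a trace-preserving action of $O_N^+$ on a von Neumann algebra. A column $y$ is \emph{covariant} if $\alpha(y_i)=\sum_ju_{ij}\otimes y_j$, and a matrix is covariant if its columns are. The matrix $u$ is covariant for the coproduct, and a semicircular or circular column is covariant for an action on the algebra it generates \cite{curran}. If $y,y'$ are covariant and $a$ is invariant, then $\overline y$, $ay$ and $ya$ are covariant and $\sum y_iay_i'$ is invariant. The element $-1\in O_N$ defines a grading for which covariant columns are odd and invariant elements are even. Two actions which agree on a common globally invariant subalgebra commute with the expectations onto it. They therefore preserve reduced words and extend to the amalgamated free product.

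The following notation is used throughout. We fix $0\leqslant k<N$ and set $r=N-k$. We denote by $X_k$ the matrix of the first $k$ columns of $u$, by $x$ the column number $k+1$, and by $v$ an invariant Haar unitary free from $Q$. We put
\begin{equation*}
Q_k=W^*(X_k),\qquad P=W^*(x_ix_j: i,j\leqslant N),\qquad C_k=Q_k\vee P,\qquad z=xv .
\end{equation*}
The pair $(X,y)=(X_k,z)$ satisfies $\overline X=X$ and
\begin{equation}\label{eq:rel}
X^*X=1,\qquad y^*X=0,\qquad \textstyle\sum_i y_i^*y_i=\sum_i y_iy_i^*=1 .
\end{equation}
Call a word \emph{alternating} if it is a product of letters $X_{ia}$ and of pairs $y_iy_j^*$. We need two observations.
\begin{enumerate}
\item[(A)] Sum an alternating word over a common row index of two adjacent letters. By \eqref{eq:rel}, the result is zero or a shorter alternating word. The same stability holds for words consisting of an alternating word followed by one letter $y_j$.
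\item[(B)] Let $v$ be a Haar unitary free from an arbitrary pair $(X,y)$ with $\overline X=X$. The trace of a word in $X$ and $yv$ is a universal linear combination of products of traces of cyclically alternating words in $X$ and $y$, in which each letter of the initial word is used once.
\end{enumerate}
For (B), use the formula for mixed moments in terms of Kreweras complements \cite[Thm 14.4]{ns}. Only the alternating cumulants of $v,v^*$ are non-zero. Hence, in a block of the complement, a segment followed by $v$ is always succeeded by a segment preceded by $v^*$, and conversely.

The next lemma is an instance of the ergodicity of free homogeneous spaces, see \cite{bss}, \cite{dcy}.

\begin{lem}\label{lem:law}
A covariant $N\times k$ matrix $X$ with $\overline X=X$ and $X^*X=1$ has the law of $X_k$. A covariant balanced column whose law is unchanged under right multiplication by a free Haar unitary has the law of $z$.
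\end{lem}

\begin{proof}
As a function of the row indices, the trace of a word of length $n$ is a fixed vector of $u^{\otimes n}$. It is therefore determined by its contractions with non-crossing pairings. For alternating words these are computed by (A). This proves the first assertion, and the second follows from (B).
\end{proof}

\begin{prop}\label{prop:split}
We have $Q_{k+1}=C_k*_PW^*(x)$. Moreover, there is an odd Haar unitary $v_0$ such that $W^*(X_k,z)=C_k*W^*(v_0)$ and $W^*(z)=P*W^*(v_0)$.
\end{prop}

\begin{proof}
In the abstract amalgamated free product we have $xx^*X_k=0$, hence $x^*X_k=0$. Thus $(X_k\ x)$ is a covariant isometry and Lemma~\ref{lem:law} applies. Let $s$ be the sign of $x_1$ and $v_0=sv$. This Haar unitary is free from $Q$ and is the polar part of $z_1$. Finally $z_i=(x_is)v_0$ with $x_is\in P$.
\end{proof}

\subsection{Smooth elements}

We will work in
\begin{equation*}
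M=Q*W^*(v)*W^*(w)*W^*(w')*\Gamma .
\end{equation*}
Here $w,w'$ are invariant Haar unitaries, and $\Gamma$ is generated by a free semicircular family made of infinitely many invariant elements and infinitely many covariant columns. The $L^2$-space of each free factor has its usual orthogonal decomposition by degree. Adding degrees along reduced words gives a decomposition $a=\sum a_n$ of the elements of $L^2(M)$, which commutes with the action.

In each free factor, an element of degree at most $n$ satisfies $\|a\|=O((n+1)^{3/2})\|a\|_2$. For $Q$ this is property RD \cite{vergnioux07}, whose constant is uniform in $N$ by \cite{brannan14}, and for $\Gamma$ it is proved in \cite{bozejko}. By the Khintchine inequality of \cite{rx}, a combination of reduced words of length $l$ in such letters satisfies the same bound multiplied by $2l+1$. Summing over $l\leqslant n$ gives $\|a_n\|=O((n+1)^3)\|a_n\|_2$ in $M$. Let $\Ss\subset M$ be the Banach space defined by the norm
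\begin{equation*}
\|a\|_\Ss=\sum_n(n+1)^4\|a_n\|_2 .
\end{equation*}
For $m\leqslant n$, the products $a_mb_n$ and $b_na_m$ only involve degrees between $n-m$ and $n+m$. It follows that $\|ab\|_\Ss=O(\|a\|_\Ss\|b\|_\Ss)$. Moreover, let $T$ be defined on a subspace of $L^2(M)$ which is stable under the degree projections. If $T$ changes degrees by at most $p$, then
\begin{equation}\label{eq:band}
\|T\|_{\Ss\to\Ss}\leqslant(2p+1)(p+1)^4\,\|T\|_{L^2\to L^2}.
\end{equation}

Since the action on $Q$ is ergodic, an invariant element of trace zero belongs to $L^2(M)\ominus L^2(Q)$. This space is a multiple of the coarse $Q$-bimodule.

\section{Constructing automorphisms}\label{sec:flows}

We first reduce the construction of a flow of automorphisms to a condition at a single point. We then show that covariance makes this condition easy to meet.

\subsection{Regular vector fields}

Let $\mathcal V$ be a finite product of copies of the space of covariant columns over $\Ss$ and of the space of invariant elements of $\Ss$. A \emph{trace polynomial} is an expression built from the entries of a variable in $\mathcal V$ by linear combinations, products and applications of $\tau$. A map with values in some $\Ss^m$ is \emph{regular} at $Y\in\mathcal V$ if it is a uniform limit of trace polynomials on a ball around $Y$. Variables are always split into real and imaginary parts, and formulas are extended complex-linearly from self-adjoint tuples. Regular maps are thus holomorphic. They are stable under composition, uniform limits and, by Cauchy's estimates, differentiation. In this subsection $\Ss$ may be replaced by its fixed points under an automorphism which preserves degrees and commutes with the action.

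\begin{lem}\label{lem:inverse}
Let $L$ be a linear map from tuples of covariant columns to tuples of invariant elements, built from left and right multiplications by polynomials in a variable $Y'\in\mathcal V$. Let $\mathcal W$ be the space of invariant tuples in which certain prescribed entries have trace zero. Let $Y$ be a point whose entries have finite degree. Assume that at $Y$, the operator $LL^*$ preserves $\mathcal W$ and is bounded below on it for $\|\cdot\|_2$. Then $\Lambda\mapsto L^*(LL^*)^{-1}\Lambda$ is the value at $Y'=Y$ of a regular map of $(Y',\Lambda)\in\mathcal V\times\mathcal W$.
\end{lem}

\begin{proof}
Let $\Delta$ be the compression of $LL^*$ to $\mathcal W$, which is a trace polynomial, and let $R=1-\epsilon\Delta$. For small $\epsilon>0$, the operator $R$ is a strict $L^2$-contraction at $Y$. The amount by which $R^n$ changes degrees is linear in $n$. By \eqref{eq:band}, some $R^n$ has norm less than $1/2$ for $\|\cdot\|_\Ss$. This persists for $Y'$ near $Y$, so that $\epsilon\sum_nL^*R^n\Lambda$ converges locally uniformly.
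\end{proof}

Given tuples $Y$ and $\dot Y$ and a formal polynomial $f$, we write $\dot f$ for the derivative of $f(Y+t\dot Y)$ at $t=0$.

\begin{prop}\label{prop:flow}
Let $Y\in\mathcal V$ have self-adjoint entries. Let $V$ be a $\mathcal V$-valued map which is regular at $Y$ and preserves self-adjoint tuples. Assume that for $\dot Y=V(Y)$ we have $\tau(\dot f)=0$ for all polynomials $f$. Let $Y_t$ be the integral curve of $V$ starting at $Y$. Then for small $t$, there is a graded automorphism of $W^*(Y)$ sending $Y$ to $Y_t$.
\end{prop}

\begin{proof}
The curve exists and is analytic near $t=0$. If $\varphi$ is a scalar regular function, then so is its derivative $V\varphi$ along $V$. The assumption gives $(V\varphi)(Y)=0$ for trace polynomials, hence for every regular $\varphi$. Thus all derivatives of $t\mapsto\varphi(Y_t)$ vanish at $0$, and $Y_t$ has the law of $Y$. Since $V(Y')$ has entries in $W^*(Y')$, Picard iteration shows that $W^*(Y_t)\subset W^*(Y)$. Running the iteration backwards from $Y_t$ gives the other inclusion. The automorphism is graded because $Y_t\in\mathcal V$.
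\end{proof}

\subsection{Integration by parts}

Let $D=W^*(Y)$ and let $S$ be a semicircular or circular column free from $D$. We denote by $\Hh(D,S)$ the closed span in $L^2$ of the subspaces $DS_iD$ and $DS_i^*D$. It is a direct sum of coarse bimodules, one for each real coordinate of $S$. The following is a standard property of conjugate variables \cite{voiculescu}.

\begin{lem}\label{lem:criterion}
Let $\dot Y$ have entries in $\Hh(D,S)$. Let $\xi\in D^N$ satisfy $\tau(S_i^*\dot f)=\tau(\xi_i^*f)$ for all polynomials $f$ in $Y$. If we set $\dot S=-\xi$, then $\tau(\dot f)=0$ for all polynomials $f$ in $(Y,S)$.
\end{lem}

\begin{proof}
Pass to real coordinates $s_l$, rescaled to have variance one, and to the corresponding $\xi_l$. The variation of $f$ due to $Y$ is $\sum_l\partial_lf\,\#\,s_l$, where $(a\otimes b)\#s=asb$ and the $\partial_l$ are derivations vanishing on $S$. The assumption reads $(\tau\otimes\tau)(\partial_lf)=\tau(\xi_lf)$. It extends to polynomials in $(Y,S)$, since both sides vanish on reduced words involving $S$. Let $\mathcal D_l$ be the cyclic derivative in $s_l$. Wick's formula gives
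\begin{equation*}
\tau(\partial_lf\,\#\,s_l)=(\tau\otimes\tau)(\partial_l\mathcal D_lf)=\tau(\xi_l\mathcal D_lf),
\end{equation*}
and this is cancelled by the variation of $s_l$.
\end{proof}

\begin{lem}\label{lem:automatic}
Let $S_0$ be a covariant circular column free from $Q*W^*(v)$. Let $\dot X=\overline{\dot X}$ and $\eta$ be covariant, with entries in $\Hh(Q,S_0)$, and satisfy the linearization of \eqref{eq:rel} at $(X_k,x)$. Set $S=S_0v$ and $\dot z=\eta v$. Then for all polynomials $f$ in $(X_k,z)$,
\begin{equation*}
\tau(S_i^*\dot f)=d\,\tau(z_i^*f),\qquad\text{where }d=\textstyle\sum_i\tau(S_i^*\dot z_i).
\end{equation*}
The same formula holds for polynomials in $x$, with $x$ in place of $z$, if $S$ is a covariant semicircular column free from $Q$ and $\dot x=\overline{\dot x}\in\Hh(Q,S)^N$ is covariant and satisfies the linearization of $\sum x_i^2=1$.
\end{lem}

\begin{proof}
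Expand both sides with (B). On the left, a term vanishes unless $S_{0,i}^*$ and the differentiated letter occur in the same trace. It is therefore enough to treat the case where $f$ is an alternating word followed by one letter $z_j$. As functions of $i$ and of the row indices of $f$, both sides are fixed vectors, so we may contract them with a non-crossing pairing. The index $i$ is paired with one letter of $f$. The other letters are removed by (A), which applies to $\dot f$ as well because the derivatives of the relations vanish. What remains is either zero or the definition of $d$. The proof for $x$ is the same, without the first reduction.
\end{proof}

\section{The key estimate}\label{sec:estimate}

In this section $\Hh=L^2(Q*D)\ominus L^2(Q)\cong L^2(Q)\otimes\mathcal K\otimes L^2(Q)$ for some algebra $D$, and $\|\cdot\|$ denotes the Hilbert space norm on vectors. We consider the unitary operator on $M_N(\Hh)$ given by
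\begin{equation*}
(\Theta g)_{ca}=\sum_{i,b}u_{ic}\,g_{ab}\,u_{ib}.
\end{equation*}
It is a form of the edge-reversing operator of \cite{vergnioux05}.

Write $L^2(Q)=\bigoplus_nH_n\otimes H_n$ and call the two tensor factors the row leg and the column leg. On $\C^N\otimes L^2(Q)$, let $E$ (resp.\ $E'$) be the projection onto the components $H_{n-1}\subset\C^N\otimes H_n$ formed with the column (resp.\ row) leg. Consider the unitary $U_L:(\eta_c)_c\mapsto(\sum_cu_{ic}\eta_c)_i$. By the product formula for coefficients, it decomposes the tensor product of $\C^N$ with the column leg into $H_{n+1}\oplus H_{n-1}$, and it embeds the row leg into $\C^N\otimes H_{n\pm1}$. In particular $U_LE^\perp U_L^*=E'$. Right multiplication gives a unitary $U_R$ with the mirror description. The operator $\Theta$ applies $U_L^*U_R$ to the second matrix index, then exchanges the two indices.

We use the following projections on $M_N(\Hh)$.
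\begin{itemize}
\item $E_L$ is $E$ acting on the first index and the left copy of $L^2(Q)$.
\item $E_R$ is the mirror of $E$, acting on the second index and the right copy of $L^2(Q)$.
\item $J$ is the projection onto $1\otimes\Hh$.
\item $p_I$ restricts the first index to a set $I$, and $p_c=p_{\{c\}}$.
\end{itemize}
The projection $E_R$ commutes with $E_L$ and with $p_I$, and $(E_Lg)^*=E_R(g^*)$.

\begin{lem}\label{lem:JW}
The following estimates hold, as well as the mirror version of \emph{(2)}.
\begin{enumerate}
\item The operators $E_L^\perp\Theta E_R^\perp$, $E_LJ$ and $E_RJ$ have norm at most $q$.
\item We have $\|p_cE_L\|\leqslant\sqrt q$ and $E_Lp_IE_L\geqslant\frac{|I|-1}{N}E_L$.
\item If $Jg=0$, then $\|E_R\Theta g\|\leqslant\|E_L^\perp E_Rg\|+3q\|g\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Say that a projection on $\C^N\otimes\mathcal K_1$ is \emph{spread} if its partial trace over $\C^N$ is at most $q$. If it is written $\iota\iota^*$ for an isometry $\iota=(\iota_c)_c$, this means that $\sum\iota_c\iota_c^*\leqslant q$. Take two spread projections, on $\C^N\otimes\mathcal K_1$ and $\C^N\otimes\mathcal K_2$. Their product on $\C^N\otimes\mathcal K_1\otimes\mathcal K_2$ has norm
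\begin{equation*}
\Big\|\sum\iota_c^*\otimes\iota'_c\Big\|\leqslant\Big\|\sum\iota_c\iota_c^*\Big\|^{1/2}\Big\|\sum\iota'_c\iota_c'^*\Big\|^{1/2}\leqslant q .
\end{equation*}
By Schur's lemma, the partial traces of $E$ and $E'$ equal $d_{n-1}/d_n$ on $H_n$, so these projections are spread. The projection $J$ is spread with respect to either index. This proves (1) and the first part of (2).

Let $t=\sum e_i\otimes e_i$. The embedding of $H_{n-1}$ into $\C^N\otimes H_n$ is $\iota_n=(d_{n-1}/d_n)^{1/2}(1\otimes P_n)(t\otimes1)$. Wenzl's recursion reads $P_n=1-\iota_{n-1}\iota_{n-1}^*$ on $\C^N\otimes H_{n-1}$. Hence
\begin{equation*}
\iota_n^*(p_I\otimes1)\iota_n=\frac{d_{n-1}}{d_n}(\Tr\otimes\id)\big((p_I\otimes1)P_n\big)\geqslant\frac{d_{n-1}}{d_n}(|I|-q),
\end{equation*}
which completes (2).

For (3), fuse the column leg $H_n$ of the right copy of $L^2(Q)$ with the second index, and then with the first index. The description of $U_R$ gives $\Theta^*E_R\Theta=G+G'$. Here $G$ is the projection on the fusion path $n\to n+1\to n$, and $G'\leqslant E_R$ is the projection on the path $n\to n-1\to n-2$. The projection $G'$ is spread with respect to the first index, so $\|G'E_L\|\leqslant q$ and $\|G'g\|\leqslant\|E_L^\perp E_Rg\|+q\|g\|$. If $Jg=0$, the formula for $\iota_{n+1}$ gives
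\begin{equation*}
\|Gg\|\leqslant\sqrt{qN}\,\|JE_R^\perp g\|=\sqrt{qN}\,\|JE_Rg\|\leqslant2q\|g\|.\qedhere
\end{equation*}
\end{proof}

\begin{cor}\label{cor:onecolumn}
For $\eta\in\Hh$ we have $\|\sum x_i\eta x_i\|\leqslant3\sqrt q\,\|\eta\|$. If $r$ is large, then
\begin{equation*}
\|(1-X_kX_k^*)\,\eta x\|^2\geqslant\frac r{2N}\|\eta\|^2 .
\end{equation*}
\end{cor}

\begin{proof}
Let $g=e_{k+1,k+1}\otimes\eta$. The two norms to be estimated are $\|p_{k+1}\Theta g\|$ and $\|p_I\Theta g\|$, where $I=\{k+1,\dots,N\}$. We have $\|E_Rg\|\leqslant\sqrt q\|\eta\|$, hence $\|E_L^\perp\Theta g\|\leqslant2\sqrt q\|\eta\|$. It remains to apply Lemma~\ref{lem:JW}(2) to $E_L\Theta g$.
\end{proof}

The next result is the dual form of the statement that the first $k$ columns can follow any infinitesimal motion of the next one.

\begin{thm}\label{thm:key}
Assume that $k\geqslant1$ and that $r$ is large. Let $\Lambda=\Lambda^*\in M_k(\Hh)$, let $\Xi\in M_{1,k}(\Hh)$ and set $W=X_k\Lambda+x\,\Xi$. Then $\|W+\overline W\|\geqslant\|W\|/N$.
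\end{thm}

\begin{proof}
View $\Lambda$ in $M_N(\Hh)$, and let $\xi\in M_N(\Hh)$ have $\Xi$ in row $k+1$ and zeros elsewhere. With $h=\Lambda+\xi$ we have $W=uh$ and $u^*\overline W=\Theta(h^*)$. Assume for a contradiction that $\|h\|=1$ and $\|h+\Theta(h^*)\|\leqslant1/N$. We put $\epsilon^2=q+\sqrt q\,\|\xi\|$.

\medskip\noindent\textbf{Step 1.} We remove the trace of $h$ by subtracting an exact solution. By Lemma~\ref{lem:JW}(1), $\|E_L^\perp\Theta J\|\leqslant2q$ and $\|J\Theta J\|\leqslant3q$. We may thus set $e=(1-J\Theta J)^{-1}J\Lambda$, and $\|e\|\leqslant2$. Writing $e=1\otimes\eta$, we have $\Theta e=u^*eu$ and
\begin{equation*}
(\Theta^2e)_{ca}=\sum_{i,j,b}u_{ic}u_{ja}\,\eta\,u_{jb}u_{ib}=\delta_{ca}\eta .
\end{equation*}
Hence $m=e-\Theta e$ satisfies $\Theta m=-m$ and $Jm=J\Lambda$, and $e$, $\Theta e$, $m$ are self-adjoint. Since $E_L^\perp\Theta e$ and its adjoint $E_R^\perp\Theta e$ are $O(q)$, we also have
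\begin{equation}\label{eq:m}
p_{k+1}m=O(\sqrt q),\qquad E_R^\perp m=e+O(q).
\end{equation}
Put $\Lambda'=\Lambda-m$, $h'=\Lambda'+\xi$ and $g'=h'^*=\Lambda'+\xi^*$. These vectors have norm $O(1)$, and
\begin{equation*}
Jg'=0,\qquad h'=-\Theta g'+O(q).
\end{equation*}

\medskip\noindent\textbf{Step 2.} We compare $E_Rg'$ and $E_Rh'$ in two ways. The vector $E_R\xi$ lives in row $k+1$, where $\Lambda'$ is $O(\sqrt q)$. The vector $\xi^*$ lives in one column, so $\|E_R\xi^*\|\leqslant\sqrt q\|\xi\|$. Expanding the squares gives
\begin{equation}\label{eq:flux}
\|E_Rg'\|^2-\|E_Rh'\|^2=-\|E_R\xi\|^2+O(\epsilon^2).
\end{equation}
By Lemma~\ref{lem:JW}(3), the left-hand side is at least $\|E_LE_Rg'\|^2-O(q)$. Therefore
\begin{equation}\label{eq:both}
E_R\xi=O(\epsilon),\qquad E_LE_Rh'=(E_LE_Rg')^*=O(\epsilon).
\end{equation}

\medskip\noindent\textbf{Step 3.} Set $f=E_Lh'$. By Lemma~\ref{lem:JW}(1),
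\begin{equation}\label{eq:half}
\|E_L^\perp h'\|\leqslant\|E_Rg'\|+O(q)=\|f\|+O(q).
\end{equation}
With \eqref{eq:flux} this gives $\|E_L^\perp h'\|^2\leqslant\|E_Rh'\|^2+O(\epsilon^2)$. Subtracting $\|E_L^\perp E_Rh'\|^2$ from both sides and using \eqref{eq:both}, we get $E_L^\perp E_R^\perp h'=O(\epsilon)$. Thus $E_R^\perp h'=f+O(\epsilon)$, and by \eqref{eq:m},
\begin{equation}\label{eq:structure}
E_R^\perp h=f+e+O(\epsilon).
\end{equation}
Apply $p_{k+1}$ to this equality. Since $p_{k+1}f$ and $p_{k+1}e$ are $O(\sqrt q)$, we find $E_R^\perp\xi=O(\epsilon)$. So $\|\xi\|=O(\epsilon)$, and the definition of $\epsilon$ forces $\epsilon=O(\sqrt q)$.

\medskip\noindent\textbf{Step 4.} We finally use the vanishing of $h$ on the $r-1$ rows in $I=\{k+2,\dots,N\}$. Applying $p_I$ to \eqref{eq:structure} gives $p_If+p_Ie=O(\sqrt q)$. The vector $p_Ie$ is also obtained from $e$ by restricting the second index, an operation which commutes with $E_L$. Hence $\langle f,p_Ie\rangle=O(q)$, and Lemma~\ref{lem:JW}(2) yields
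\begin{equation*}
\frac{r-2}N\big(\|f\|^2+\|e\|^2\big)=O(q).
\end{equation*}
By \eqref{eq:half}, $1=\|h\|\leqslant2\|f\|+2\|e\|+O(q)=O(r^{-1/2})$. This is impossible for large $r$.
\end{proof}

\section{The column subalgebras}\label{sec:columns}

We will prove that $Q_k\sim\C$ by induction on $k$, passing through the intermediate algebra $Q_k\subset C_k\subset Q_{k+1}$.

\subsection{Adding a projection}

The first inclusion is handled by a contraction argument, in the spirit of the free diffusions of \cite{gs09}. An approximate statement will be enough, thanks to the following lemma.

\begin{lem}\label{lem:swindle}
Let $D$ be a graded algebra generated by a graded subalgebra $B$ and a finite tuple $y$. Assume that there are graded automorphisms $\beta$ of $D*F$ which fix $B$ pointwise and bring $\beta(y)$ arbitrarily close to $B*F$ in $\|\cdot\|_2$. Then $D\sim B$.
\end{lem}

\begin{proof}
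Applying $\beta^{-1}$, we can write $D*F=D'*F'$, where $B\subset D'$ is a copy of $B\subset D$, $F'\cong F$, and $y$ is close to its expectation onto $B*F'$. In this way any finite subset of $D$ can be made as close to $B*F'$ as we wish. Consider $D*F_1*F_2*\cdots$ with $F_n\cong F$, put $D_0=D$, and choose successively such decompositions $D_{n-1}*F_n=D_n*F_n'$. Then
\begin{equation*}
D*F_1*\dots*F_{n-1}=D_{n-1}*F_1'*\dots*F'_{n-1}.
\end{equation*}
At step $n$ we can therefore bring any finite subset of this algebra within $1/n$ of $B*F_1'*\dots*F_n'$. A diagonal choice of these subsets makes $B*F_1'*F_2'*\cdots$ equal to the whole algebra.
\end{proof}

\begin{prop}\label{prop:contract}
If $N$ is large, then $Q_1\sim\C$. If $r$ is large, then $C_k\sim Q_k$. In particular $P\sim\C$ for large $N$.
\end{prop}

\begin{proof}
We check the assumption of Lemma~\ref{lem:swindle} in two cases.
\begin{enumerate}
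\item[(I)] $k=0$, $B=\C$ and $y=x$. We take $S$ semicircular and $\Pi_0=1$. For $\eta=\overline\eta$ we set $L\eta=\sum(\eta_iy_i+y_i\eta_i)$.
\item[(II)] $B=Q_k$ and $y=z$. We take $S$ circular and $\Pi_0=1-X_kX_k^*$. We define $L=L\Pi_0$ by
\begin{equation*}
L\eta=\Big(y^*\eta+\eta^*y,\ \sqrt{N/r}\,\textstyle\sum(\eta_iy_i^*+y_i\eta_i^*)\Big)\qquad\text{for }\eta=\Pi_0\eta .
\end{equation*}
\end{enumerate}
In both cases $S$ is a covariant column in $\Gamma$ and $D=W^*(B,y)$. In case (II) we have $D\sim C_k$ by Proposition~\ref{prop:split}.

On coarse bimodules, $LL^*$ is bounded below by an absolute constant. In case (I) we have $LL^*\Lambda=2\Lambda+2\sum x_i\Lambda x_i$, and Corollary~\ref{cor:onecolumn} applies. In case (II),
\begin{equation*}
L^*(\Lambda,\Lambda')=2\big(z\Lambda+\sqrt{N/r}\,\Pi_0\Lambda'z\big).
\end{equation*}
By the same corollary, the two terms in brackets have norms $\|\Lambda\|_2$ and at least $\|\Lambda'\|_2/\sqrt2$, and their scalar product is $O(r^{-1/2})\|\Lambda\|_2\|\Lambda'\|_2$. Let $R=L^*(LL^*)^{-1}L$. Then $\Pi=\Pi_0-R$ is the orthogonal projection onto the solutions of the linearized relations, $X_k$ being fixed.

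Set $\dot y=\Pi S$ and $\dot S=-dy$, with $d$ as in Lemma~\ref{lem:automatic}. This lemma applies because $\Pi$ is compatible with multiplying $y$ and $S$ on the right by a unitary. The number $d$ is real: in case (II) this follows from $\Pi=\Pi^*$ and the symmetry $S\mapsto iS$. For a matrix $K$ over $D\overline\otimes D^{\rm op}$, the number $\|KS\|_2^2$ is the trace of $K^*K$ divided by the number of real coordinates of $S$. Since $R$ has trace $1$ in case (I) and $2$ in case (II), we get
\begin{equation*}
d=\|\Pi S\|_2^2=(r-1)/N .
\end{equation*}
The vector field is regular by Lemma~\ref{lem:inverse}. By Lemmas~\ref{lem:criterion} and~\ref{lem:automatic} and Proposition~\ref{prop:flow}, for small $t$ there is a graded automorphism of $D*W^*(S)$ which fixes $B$ and sends $y$ to $y_t=y+t\,\Pi S+O_N(t^2)$.

We claim that $\E_D(y_t)=\lambda_ty$ for a scalar $\lambda_t$. In case (II) we have $y_t=\eta_tv$, where $\eta_t$ has entries in $Q_{k+1}*W^*(Sv^*)$. The expectation of $\eta_t$ onto $Q$ is a covariant column over $Q_{k+1}$, hence a linear combination of the first $k+1$ columns of $u$. As it is killed by $X_k^*$, it is a multiple of $x$. Case (I) is the same without $v$. It follows that $y_t-\lambda_ty=t\,\Pi S+O_N(t^2)$ and that $|\lambda_t|^2=1-dt^2+O_N(t^3)$.

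Now let $y'$ be a second copy of $y$ over $B$ in any tracial algebra, with $S$ free from $(B,y,y')$. Denote the corresponding objects with primes. By Pythagoras,
\begin{equation*}
\|y_t-y_t'\|_2^2=(1-dt^2)\|y-y'\|_2^2+t^2\|(R-R')S\|_2^2+O_N(t^3).
\end{equation*}
The squared Hilbert-Schmidt norm of $R-R'$ is the sum of those of $R(1-R')$ and $R'(1-R)$, and $R(1-R')=L^*(LL^*)^{-1}(L-L')(1-R')$. Hence
\begin{equation*}
\|(R-R')S\|_2^2=O\big(\|(L-L')S\|_2^2\big)=O\big(\|y-y'\|_2^2/N\big).
\end{equation*}
The last bound is a direct computation by freeness, using $(\id\otimes\tau)(\Pi_0)=r/N$ for the second component in case (II). For large $r$ we obtain
\begin{equation}\label{eq:contraction}
\|y_t-y_t'\|_2^2\leqslant\Big(1-\frac{rt^2}{2N}\Big)\|y-y'\|_2^2+O_N(t^3).
\end{equation}

Iterate the substitution $y\mapsto y_t$ with a new free copy of $S$ in $F$ each time. The result $y^{(n)}$ is the image of $y$ under a graded automorphism of $D*F$ fixing $B$. Apply this to the two copies of $y$ in $(D*_BD)*F$. The columns $y^{(n)}$ and $y'^{(n)}$ are free copies over $B*F$, so their squared distance is twice that from $y^{(n)}$ to $B*F$. By \eqref{eq:contraction} its upper limit is $O_N(t)$, and $t$ is arbitrarily small.
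\end{proof}

\subsection{A circular model}

We next express the column $z$ as a function of a circular column, without leaving the smooth algebra. For a column $c$, set $T_c(a)=\sum c_iac_i^*$ and $T_c'(a)=\sum c_i^*ac_i$. Call a covariant column over $\Ss$ \emph{flat} if $T_c-\tau$ and $T_c'-\tau$ have norm $O(N^{-1/2})$ on the invariant elements of $\Ss$. For a column over $\Gamma$ we use $\Ss\cap\Gamma$ instead. Flatness is preserved when we multiply on either side by an invariant element of the form $1+O(N^{-1/2})$, or by an invariant unitary of norm $O(1)$ in $\Ss$.

The column $z$ is flat by Corollary~\ref{cor:onecolumn} and \eqref{eq:band}. A covariant circular column $c^0$ of degree one in $\Gamma$ is flat as well. Indeed, in terms of left and right creation and annihilation operators on the full Fock space, $N(T_{c^0}-\tau)$ is a sum of four operators of norms at most $\sqrt N$, $\sqrt N$, $1$ and $1$. The same holds for $T'_{c^0}$.

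For large $N$, a flat column can be balanced by operator scaling \cite{gurvits}. Let $\mathcal B$ be the set of invariant $a$ with $\tau(a)=1$ and $\|a-1\|_\Ss\leqslant1$. The map $a\mapsto T_c(T_c'(a)^{-1})^{-1}$, followed by normalization of the trace, is a strict contraction of $\mathcal B$. Its fixed point $a$ is positive and equal to $1+O(N^{-1/2})$. Put $b=T'_c(a)^{-1}$. Since $\tau(aT_c(b))=\tau(T'_c(a)b)=1$, the normalizing factor is $1$. Hence
\begin{equation*}
\kappa(c)=a^{1/2}\,c\,b^{1/2}
\end{equation*}
is balanced. The iteration starting at $1$ converges uniformly near $c$, and inverses and square roots are given by power series. Thus $\kappa$ is regular at $c$.

\begin{prop}\label{prop:circular}
For large $N$, there are positive $a,b=1+O(N^{-1/2})$ in $\Ss$, lying in the algebra generated by $z$ and the invariant generators of $\Gamma$, such that $c=w\,a^{1/2}z\,b^{1/2}w'$ is a flat circular column and $\kappa(c)=wzw'$.
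\end{prop}

\begin{proof}
Let $y$ be a balanced column. Call a pair $(a,b)$ of positive invertible elements \emph{circular} if $w\,a^{1/2}y\,b^{1/2}w'$ is a multiple of a circular column, for Haar unitaries $w,w'$ free from everything else. Let $Z$ be free from $(y,a,b)$ and have the law of $\sum c_i^{0*}c^0_i$. We claim that the pair remains circular if $b$ is replaced by
\begin{equation*}
b(a,Z)=T_y'(a)^{-1/2}\,Z\,T_y'(a)^{-1/2}.
\end{equation*}
For a circular column $g$, the polar part $g(g^*g)^{-1/2}$ is free from $g^*g$, as one sees on Gaussian matrices. In our case the polar part has the law of $y^\sharp w'$, where $y^\sharp=w\,a^{1/2}y\,T'_y(a)^{-1/2}$, because $w'$ absorbs a unitary factor. Thus $y^\sharp w'Z^{1/2}$ is circular. It has the law of $y^\sharp Z^{1/2}w'$, and a further polar decomposition proves the claim. In the same way, $a$ may be replaced by $T_y(b)^{-1/2}Z'\,T_y(b)^{-1/2}$ for a new copy $Z'$.

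Choose free copies $Z,Z_1,Z_1',Z_2,\dots$ which are quadratic in invariant generators of $\Gamma$. They are $1+O(N^{-1/2})$ in $\Ss$. Let $\Phi_n(a)$ be the result of the two replacements with $Z_n$ and $Z_n'$, normalized to have trace one. If $y$ is flat, the $\Phi_n$ are contractions of $\mathcal B$ with ratio $O(N^{-1/2})$. Hence $\Phi_1\circ\dots\circ\Phi_n(a)$ converges in $\Ss$ to a limit $a_\infty$ independent of $a\in\mathcal B$.

Take first $y=\kappa(c^0)$. We can then start from a circular pair, so $(a_\infty,b(a_\infty,Z))$ is circular. Starting from $a=1$ instead shows that the joint law of $(y,a_\infty,Z)$ depends only on the law of $y$. By Lemma~\ref{lem:law}, $\kappa(c^0)$ has the law of $z$. So the pair obtained from $y=z$ is circular too, and we rescale it to have $\|c\|_2=1$. The equality $\kappa(c)=wzw'$ follows from the uniqueness of the fixed point defining $\kappa$.
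\end{proof}

\begin{cor}\label{cor:factor}
For large $N$, $P$ is a ${\rm II}_1$ factor.
\end{cor}

\begin{proof}
Realize $P$ with $y=\kappa(c^0)$. The operators $T_y$ and $T_y'$ are strict contractions on $L^2(\Gamma)\ominus\C$, whereas a central element of $P$ is fixed by $T_yT_y'$. Moreover, $x_1^2\in P$ has no atom.
\end{proof}

\subsection{Adding a column}

We can now remove the amalgamation in Proposition~\ref{prop:split}.

\begin{thm}\label{thm:lift}
If $k\geqslant1$ and $r$ is large, then $Q_{k+1}*P\sim C_k*Q_1$.
\end{thm}

\begin{proof}
Let $c$ be given by Proposition~\ref{prop:circular}, and let $c'$ be a covariant circular column of degree one in $\Gamma$. Put $X=wX_kw^*$ and $y=\kappa(c)=wzw'$. The pair $(X,y)$ has the law of $(X_k,z)$. In this proof we write $C$ and $P$ for $wC_kw^*$ and $wPw^*$, and we set $D=W^*(c)$. By Proposition~\ref{prop:split},
\begin{equation*}
W^*(X,c,c')=(C*_PD)*W^*(c').
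\end{equation*}
Let $\rho_t$ be the automorphism group of $W^*(c,c')$ generated by $\dot c=c'$, $\dot c'=-c$. Our aim is to extend it to $W^*(X,c,c')$.

\medskip\noindent\textbf{Step 1.} We define the vector field. The derivative $\dot y$ of $\kappa$ at $c$ in the direction $c'$ is a regular function of $(c,c')$. It has entries in $\Hh(D,c')$, and it satisfies the linearized balancing relations. For $\dot X=\overline{\dot X}$, put
\begin{equation*}
L\dot X=(X^*\dot X+\dot X^*X,\ y^*\dot X).
\end{equation*}
Then $L^*(\Lambda,\Xi)=(W+\overline W)/2$ with $W=2X\Lambda+y\,\Xi$. By Theorem~\ref{thm:key}, $LL^*$ is invertible on coarse bimodules. We set
\begin{equation}\label{eq:lift}
\dot X=L^*(LL^*)^{-1}(0,-\dot y^*X),
\end{equation}
so that $(\dot X,\dot y)$ satisfies the linearization of \eqref{eq:rel}.

To see that \eqref{eq:lift} is regular, let $\gamma$ be the automorphism of $M$ which changes the signs of $x$ and $v$ and fixes the other generators. It fixes $X$, $c$ and $c'$, and we work in its fixed points. Let $\mathcal W$ be the space of invariant pairs $(\Lambda,\Xi)$ such that the entries of $\Lambda$ have trace zero. We have
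\begin{equation*}
w^*Ww=2X_k(w^*\Lambda w)+x\,(vw'\Xi w).
\end{equation*}
The entries of $vw'\Xi w$ are odd for $\gamma$, so they also have trace zero. Both coefficients thus have entries in $L^2(M)\ominus L^2(Q)$. So Theorem~\ref{thm:key} provides the assumption of Lemma~\ref{lem:inverse}, applied in the variable $(X,y)$.

\medskip\noindent\textbf{Step 2.} Let $a$ be a polynomial in $X$ and the $y_iy_j^*$ such that $\E_P(a)=0$. We show that the projection of $\dot a$ onto $\Hh(D,c')$ vanishes. The matrix \eqref{eq:lift} is the solution of minimal norm of
\begin{equation*}
X^*\dot X+\dot X^*X=0,\qquad (yy^*)\dot X=-(y\dot y^*)X .
\end{equation*}
Hence $\dot a$ is obtained by applying a matrix over $C\overline\otimes C^{\rm op}$ to the vectors $y_i\dot y_j^*$ and $\dot y_iy_j^*$. Projecting onto $\Hh(D,c')$ amounts to applying $\E_P\otimes\E_P$ to this matrix. The projection is therefore $K\dot y$, where $K$ is a matrix over $W^*(y)\overline\otimes W^*(y)^{\rm op}$ which does not depend on $\dot y$.

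Let $\Pi$ be the projection onto the solutions of the linearized balancing relations at $y$. Since $\dot y=\Pi\dot y$, it is enough to prove that $K\Pi=0$. For this we may replace $\dot y$ by $\Pi S$, where $S$ is a covariant circular column free from $(X,y)$. Lemma~\ref{lem:automatic} then applies. For all polynomials $f,g$ in $y$, it shows that the derivative of $fag$ has scalar product $d\,\tau(y_i^*fag)$ with $S_i$. This is zero because $\E_{W^*(y)}(a)=\E_P(a)=0$. For the same reason, $\dot fag$ and $fa\dot g$ are orthogonal to $S_i$. Hence so is $f\dot ag$. Taking adjoints gives orthogonality to $S_i^*$, and so $K\Pi S=0$.

\medskip\noindent\textbf{Step 3.} We check that
\begin{equation}\label{eq:ibp}
\tau(c_i'^*\dot f)=\tau(c_i^*f)
\end{equation}
for all polynomials $f$ in $(X,y,c)$. If $f$ does not involve $X$, this holds because $\rho_t$ preserves the trace. The expectation $\E_P$ is equivariant and the spectral subspaces of $P$ are finite-dimensional, so $\E_P$ sends polynomials to polynomials in the $y_iy_j^*$. It is thus enough to consider
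\begin{equation*}
f=m_0a_1m_1\cdots a_nm_n,\qquad n\geqslant1 .
\end{equation*}
Here the $a_j$ are as in Step 2, and the $m_j$ are polynomials in $(y,c)$ with $\E_P(m_j)=0$ for $0<j<n$. The right-hand side of \eqref{eq:ibp} is then zero.

On the left we use $\tau(c_i'^*gc'_ig')=\tau(g)\tau(g')/N$, for $g,g'\in C*_PD$. We have $\dot m_j\in\Hh(D,c')$, and $\dot a_j$ lies in the closed span of $C\,\Hh(D,c')\,C$. Suppose that we differentiate one of the $m_j$, or one of the $a_j$ with $n\geqslant2$. Then $g$ or $g'$ is a sum of reduced words containing a letter from $C\ominus P$, and it has trace zero. The only remaining term is $m_0\dot a_1m_1$ for $n=1$, and it contributes zero by Step 2.

\medskip\noindent\textbf{Step 4.} By Lemma~\ref{lem:criterion} and Proposition~\ref{prop:flow}, $\rho_t$ extends to a graded automorphism of $C*_PW^*(c,c')$ for small $t$. Taking powers, so does $\rho_{\pi/2}$. Let $C'\supset P'$ be the image of $C\supset P$ under this extension. Then $P'\subset W^*(c')$ and
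\begin{equation*}
C*_PW^*(c,c')=C'*_{P'}W^*(c,c').
\end{equation*}
Amalgamating over $W^*(c,c')$, we get a graded isomorphism $C*_P\mathcal N\cong C'*_{P'}\mathcal N$ for every graded algebra $\mathcal N$ containing $W^*(c,c')$.

By Propositions~\ref{prop:split} and~\ref{prop:circular}, $D$ has a graded embedding into $P*F$ which is the identity on $P$. We may therefore take $\mathcal N=(W^*(x)*F)*(P'*F)$. With this choice,
\begin{equation*}
C*_P\mathcal N\cong Q_{k+1}*F*P*F,\qquad C'*_{P'}\mathcal N\cong Q_1*F*C_k*F.\qedhere
\end{equation*}
\end{proof}

\subsection{The isomorphism theorem}

\begin{thm}\label{thm:main}
There is an absolute constant $r_0$ such that, whenever $1\leqslant k\leqslant N-r_0$,
\begin{equation*}
A_k\cong Q_k*\Ll(\Z)\cong\Ll(\F_2).
\end{equation*}
\end{thm}

\begin{proof}
Proposition~\ref{prop:contract} gives $Q_1\sim\C\sim P$. Together with Theorem~\ref{thm:lift}, it also gives, for $N-j$ large,
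\begin{equation*}
Q_{j+1}\sim Q_{j+1}*P\sim C_j*Q_1\sim Q_j .
\end{equation*}
Hence there is a graded isomorphism $Q_k*F\cong F$.

Let $s$ be the sign of $u_{11}$, an odd symmetry in $Q_k$. Multiplying the odd Haar generators of $F$ by $s$, we write $Q_k*F=Q_k*F_0$, with $F_0\cong\Ll(\F_\infty)$ even. The even part of this algebra is $Q_k^\ev*F_0*sF_0s$. The even part of $F$ is the algebra of a subgroup of index two in $\F_\infty$. So both $D=Q_k$ and $D=Q_k^\ev$ satisfy
\begin{equation}\label{eq:stable}
D*\Ll(\F_\infty)\cong\Ll(\F_\infty).
\end{equation}

By Corollary~\ref{cor:factor} we can write $D=M_2(\C)\otimes D_0$. Then $D*\Ll(\F_n)\cong M_2(\C)\otimes(D_0*\Ll(\F_{4n}))$ for $1\leqslant n\leqslant\infty$ \cite{dykema}. By \cite{openai}, the factors $\Ll(\F_n)$ with $2\leqslant n\leqslant\infty$ are isomorphic. Therefore $D*\Ll(\Z)\cong D*\Ll(\F_\infty)\cong\Ll(\F_2)$.

Finally, $A_k$ is generated by the entries of $\zeta X_k=(\zeta s)(sX_k)$. It contains $Q_k^\ev$ and the polar part $\zeta s$ of $\zeta u_{11}$, which is a Haar unitary free from $Q$. Thus $A_k=Q_k^\ev*W^*(\zeta s)$.
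\end{proof}

Permuting the columns preserves their joint law, so the theorem applies to any $k$ of them. Note that \cite{openai} is only used after \eqref{eq:stable}.

\begin{cor}
Let $r_0\leqslant k\leqslant N-r_0$ and let $V_1$ consist of the first $k$ columns of the generating matrix of $U_N^+$. Let $B$ be generated by the entries of $V_1V_1^*$ and $\overline{V_1}\,\overline{V_1}^{\,*}$. Then
\begin{equation*}
L^\infty(U_N^+)\cong\Ll(\F_2)*_B\Ll(\F_2).
\end{equation*}
The factor $L^\infty(O_N^+)*\Ll(\Z)$ is likewise an amalgamated free product of two copies of $\Ll(\F_2)$.
\end{cor}

\begin{proof}
Let $V_2$ consist of the other columns. By unitarity, $B$ is also contained in $W^*(V_2)$. In $W^*(V_1)*_BW^*(V_2)$, the matrix $(V_1\ V_2)$ and its conjugate are unitary, since they are made of isometries with complementary ranges. The law of this matrix is a left-invariant state on the Hopf $*$-algebra of $U_N^+$, hence it is the Haar state. In the same way $Q=Q_k*_{B'}Q_{N-k}$, where $B'$ is generated by the entries of $X_kX_k^*$. We then take free products of the three algebras with $\Ll(\Z)$.
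\end{proof}

\subsection{Concluding remarks}

We have not tried to optimize $r_0$, but the method cannot reach the last column. Theorem~\ref{thm:key} maps a bimodule of dimension $k^2+2k$ injectively into one of dimension $Nk$, which is impossible for $k=N-1$. In other words, the first $N-1$ columns cannot follow an arbitrary motion of the last one. Whether $L^\infty(U_N^+)\cong\Ll(\F_2)$ for $N\geqslant3$ therefore remains open, and a positive answer would require a different idea at this last step.

It is also natural to ask whether the free product with $\Ll(\Z)$ can be omitted in the orthogonal case. By \cite{bv}, $Q_N$ is not a free group factor, but we expect that $Q_k$ is one for every $1\leqslant k<N$.

\end{document}
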